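\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Limits of graphs with large tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform connected graph with $n$ labelled vertices and tree-width at most $k$, where $k\to\infty$ and $n$ is at least a fixed power of $k$. We count these graphs asymptotically and determine their scaling limit. A phase transition occurs at $n=k^{(1/4+o(1))\log_2k}$. The limit is a line segment below it, a random tree with finitely many leaves in the critical window, and the Brownian tree above it.

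\medskip
\textbf{MSC classes:} 60C05, 05C80, 05C30.
\end{abstract}

\section{Introduction}

A \emph{tree-decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a non-empty subtree. The graph has \emph{tree-width} at most $k$ if this can be done with bags of at most $k+1$ vertices. The edge-maximal graphs with this property and more than $k$ vertices are the \emph{$k$-trees}.

Let $\mathcal{G}_{k,n}$ be the set of connected graphs on $\{1,\dots,n\}$ with tree-width at most $k$, and let $\mG_{k,n}$ be a uniform element of it. For $k=1$ this is a random tree, whose scaling limit is Aldous' Brownian tree~\cite{Aldous}. For $k=2$ it is a random series-parallel graph. These were counted in~\cite{BGKN} and have the same limit~\cite{PSW}. For larger $k$, the difficulty is that a graph has many tree-decompositions, and that their number varies greatly from graph to graph. Baste, Noy and Sau~\cite{BNS} showed that the number of graphs of tree-width at most $k$ lies between $(ck2^kn/\log k)^n$ and $(k2^kn)^n$, up to factors depending only on $k$. Zou, Wang, Chang, Wang and Ku\v{z}elka~\cite{Zou} recently gave exact counting and sampling algorithms for fixed $k$, and list the asymptotic enumeration as open.

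More is known for chordal subclasses, which decompose uniquely along cliques. Drmota, Jin and Stufler~\cite{DJS} obtained the Brownian tree as the limit of random $k$-trees. Castellv\'i, Drmota, Noy and Requil\'e~\cite{CDNR} counted chordal graphs of bounded tree-width, and Castellv\'i and Stufler~\cite{CS} proved that they converge to the Brownian tree too.

In this paper we drop chordality and treat all connected graphs of tree-width at most $k$, with $k$ tending to infinity arbitrarily slowly. The Brownian tree turns out to be only one of the possible limits. To describe the others, recall the Bessel functions $I_a(\lambda)=\sum_{j\ge0}(\lambda/2)^{2j+a}/(j!\,(j+a)!)$. Let $B_0=2$, and for $\lambda>0$ let
\[
\PP(B_\lambda=b)=\frac{(\lambda/2)^{2b-2}}{(b-2)!\,b!\,I_2(\lambda)},\qquad b\ge2 .
\]
Choose uniformly a tree with $B_\lambda$ labelled leaves and all other vertices of degree three. Give its edges lengths that are uniformly distributed subject to having sum $1$. We write $\mathscr{R}_\lambda$ for the resulting metric tree with its length measure. Thus $\mathscr{R}_0$ is the unit interval. We write $\mathscr{T}_e$ for the measured tree coded by the standard Brownian excursion.

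Our first result gives the limit of $\mG_{k,n}$ with its graph distance $d_{\mG}$ and its uniform measure~$\mathfrak m$.

\begin{theorem}\label{te:scaling}
There are an absolute constant $C_0$ and positive numbers
\[
N_k=k^{\frac14\log_2k+\frac12\log_2\log_2k+O(1)},\qquad a_k=k^{O(1)}
\]
such that the following holds in the Gromov--Hausdorff--Prokhorov sense whenever $k\to\infty$ and $n\ge k^{C_0}$.
\begin{enumerate}
\item If $n/N_k\to\lambda\in[0,\infty)$, then
$\big(\mG_{k,n},\,(a_kn)^{-1}d_{\mG},\,\mathfrak m\big)\stackrel{d}{\longrightarrow}\mathscr{R}_\lambda$.
\item If $n/N_k\to\infty$, then
$\big(\mG_{k,n},\,(2a_k\sqrt{nN_k})^{-1}d_{\mG},\,\mathfrak m\big)\stackrel{d}{\longrightarrow}\mathscr{T}_e$.
\end{enumerate}
\end{theorem}

Since $N_k$ grows faster than any power of $k$, a typical graph of tree-width $k$ on $k^C$ vertices looks like a path for every fixed $C\ge C_0$. Our second result counts the graphs uniformly across the transition.

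\begin{theorem}\label{te:count}
There are numbers $c_k>0$ and $\gamma_k=\Theta(k2^k)$ such that, as $k\to\infty$ and uniformly for $n\ge k^{C_0}$,
\[
|\mathcal{G}_{k,n}|=(1+o(1))\,c_k\,\Psi(n/N_k)\,\gamma_k^{\,n}\,n!,\qquad\text{where }\Psi(\lambda)=8e^{-\lambda}I_2(\lambda)/\lambda^2 .
\]
\end{theorem}

We have $\Psi(0+)=1$, and $\Psi(\lambda)\sim8\lambda^{-5/2}/\sqrt{2\pi}$ as $\lambda\to\infty$. So the factor $n^{-5/2}$, familiar from the chordal case, emerges only for $n\gg N_k$. The theorems make no assertion for fixed $k$ or for $n<k^{C_0}$.

The reason for the transition is as follows. Along a branch of a tree-decomposition, each step adds a vertex to the bag and discards one of $k$ others. The graph reveals which vertex was discarded only through the absence of later edges at it. At distance $j$ from the end of a branch, about $k2^{-j}$ vertices have no later edges anyway. Ending a branch therefore loses a factor of roughly $\prod_{j\le\log_2k}k2^{-j}\approx k^{\frac12\log_2k}$, whereas choosing the position and length of a new branch gains a factor $n^2$.

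To make this precise, we first count path-like graphs up to a factor polynomial in $k$ (Section~\ref{sec:segments}). We then define a family of separators that decomposes every graph uniquely, and show that they occur at polynomial spacing (Section~\ref{sec:necks}). They take over the role of the clique separators of chordal graphs.

Several ideas come from earlier work. Building graphs by adding and discarding vertices is the method of~\cite{BNS}. The estimates in Section~\ref{sec:segments} are modelled on differential inequalities and finite-size criteria from percolation~\cite{AN,Hammersley}, and on Kesten's work on self-avoiding walks~\cite{Kesten}. Our separators are a robust version of the safe separators of Bodlaender and Koster~\cite{BK}. The last step, which combines~\cite{BM} with a size-biased spine, follows the strategy of~\cite{CS}.

\subsection*{Notation}

Throughout, $k$ exceeds a large absolute constant, and limits are taken as $k\to\infty$. We set
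\[
h=\lceil\log_2k\rceil,\qquad r=3h,\qquad \ell=200h,\qquad \eps=(h\sqrt k)^{-h}=2^{-(1/2+o(1))h^2}.
\]
The letter $K$ stands for $k^c$, where $c$ is a sufficiently large absolute constant that may change between occurrences. Note that $K\eps^\delta\to0$ for every fixed $\delta>0$. The constant $C_0$ is chosen after all these exponents.

\section{Background}

\subsection{Tree-decompositions}

A graph of tree-width at most $k$ with more than $k$ vertices is a spanning subgraph of a $k$-tree. Hence it has a \emph{smooth} tree-decomposition, in which all bags have $k+1$ vertices and adjacent bags share $k$ of them.

A \emph{hole} is a pair of disjoint $r$-sets of vertices with no edge between them. A vertex set is \emph{solid} if it contains no hole and any two of its vertices have at least $k/5$ common neighbours in it. A uniform random graph on $k+1$ vertices fails to be solid with probability $O(2^{-2h^2})$.

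\begin{lemma}\label{le:near}
In any tree-decomposition, a hole-free set $X$ has fewer than $3r$ vertices outside some bag.
\end{lemma}
\begin{proof}
An edge of the tree splits the vertices outside the intersection of its two bags into two non-adjacent sides. At most one side contains $r$ vertices of $X$. If one does, direct the edge towards it. Take a node without outgoing edges, with bag $V$. Its branches split $X\setminus V$ into pairwise non-adjacent classes of fewer than $r$ vertices. If $|X\setminus V|\ge3r$, these can be grouped into two sets of at least $r$ vertices each, giving a hole.
\end{proof}

\subsection{Probabilistic tools}

We refer to~\cite[Sec.~6]{Miermont} for the Gromov--Hausdorff--Prokhorov distance. Harris' inequality~\cite{Harris} states that increasing events of independent random bits are positively correlated.

We also use a theorem of Broutin and Marckert~\cite{BM}. Consider a uniform plane tree with $v\to\infty$ vertices and a prescribed number of vertices of each outdegree. Suppose that the maximum outdegree is $o(\sqrt v)$, and that the empirical outdegree distribution converges, together with its second moment, to a law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Then the depth-first height function, with time divided by $v$ and height divided by $2\sqrt v/\sigma$, converges in distribution to the Brownian excursion in the uniform norm.

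\section{Path-like graphs}\label{sec:segments}

\subsection{Generating functions of segments}

A \emph{structure} is a labelled graph with extra data, such as distinguished vertex sets. Its \emph{size} is its number of vertices minus $k$. If a family $\cF$, closed under relabelling, has $f_L$ members on $\{1,\dots,k+L\}$, its \emph{weight} is
\begin{equation}\label{eq:weight}
\cF(x)=\sum_L\frac{f_L}{Z_L}x^L,\qquad Z_L=\frac{(k+L)!}{k!}\,2^{\binom k2}\,(k2^k)^L .
\end{equation}
A family is \emph{free} at a distinguished set if membership does not depend on the edges inside that set. Suppose that $\cF$ and $\cF'$ have distinguished $k$-sets, and that one of them is free there. Then the pairs of members that overlap exactly in this set, and agree on it, have weight $\cF(x)\cF'(x)$. This \emph{product rule} is the identity
$\binom{k+a+b}{b}Z_aZ_b=\binom{k+b}{k}2^{\binom k2}Z_{a+b}$.
The $k!$ ways of identifying the two distinguished sets contribute equally.

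A \emph{step} starts from a $k$-set $S$. It adds a new vertex $b$, its \emph{birth}, to form the \emph{bag} $V=S\cup\{b\}$. It chooses a \emph{death} $d\in S$ and ends with the $k$-set $V\setminus\{d\}$. The edges inside $V$ are arbitrary. The step also adds a possibly empty set $U$ of new vertices, its \emph{tuft}, whose neighbours lie in $U\cup V$. We require that the components of $U$ have at most $h$ vertices, and that $U\cup V$ has tree-width at most $k$ when $V$ is made a clique.

A \emph{presentation} is a sequence of $j\ge0$ steps passing through $k$-sets $S_0,\dots,S_j$. We call $S_0$ its \emph{start set}, $S_j$ its \emph{end set}, and both its \emph{ends}. Consecutive steps form a \emph{run}. The graph of a presentation has tree-width at most $k$. Reversing a presentation exchanges births with deaths and preserves weight. A set is \emph{near} a bag if fewer than $4r$ of its vertices lie outside the bag. Apply Lemma~\ref{le:near} to the bags, enlarged by one tuft component at a time. This shows that every hole-free set is near some bag.

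A presentation is \emph{tight} if, for every $i$, each component of the graph induced by the vertices added after step $i$ meets the end set. Runs of tight presentations are tight. A \emph{segment} is a graph with a start set and an end set that admits a tight presentation. The presentation is \emph{not} part of the data. The family of segments is free at both ends, and we denote its weight by $P(x)$.

Steps have weight $x\tau(x)$, where $\tau(x)=\sum_j\tau_jx^j$ accounts for the tuft. Coefficientwise,
\[
\tau(x)\le\exp\Big(\sum_{j=1}^h2^{\binom j2}\frac{(2x/k)^j}{j!}\Big).
\]
The $j$th coefficient in the exponent is at most $(6/(h\sqrt k))^j$. Evaluating at $x=h\sqrt k/12$ gives $\tau_j\le e\,(12/(h\sqrt k))^j$. So for $x\le20$,
\begin{equation}\label{eq:tuft}
\tau(x)=1+o(1),\qquad \sum_{j\ge u}\tau_jx^j=O(k^{-u/2}),\qquad \sum_{j\ge h}\tau_jx^j\le K\eps .
\end{equation}
Presentations with $j$ steps have weight $(x\tau(x))^j$. If one is drawn proportionally to its weight, then the deaths are uniform, the pairs inside bags are edges independently with probability $1/2$, and the tufts are independent of these choices.

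Let $\rho\ge1/2$ be the minimum of $5$ and the radius of convergence of $P$. Let $q_L$ be the weight at $x=\rho$ of the segments of size $L$.

A segment is \emph{good} if each end has at most $2\ell$ vertices with fewer than two neighbours outside that end. Suppose this fails at the start set and there are at least $\ell$ steps. Then $\ell$ start vertices survive the first $\ell$ steps while having at most one neighbour among their births. For $x\le5$, such runs and their reversals have weight at most
\begin{equation}\label{eq:good}
2\cdot6^\ell\big(k(\ell+1)2^{-\ell}\big)^\ell\le2^{-h^2}.
\end{equation}
Presentations with fewer than $\ell$ steps have weight at most $K$, even at $x=10$.

\subsection{Gluing procedure}

We glue segments by means of short random presentations that can be located afterwards. Consider $2\ell$ steps without tufts, with births $b_1,\dots,b_{2\ell}$, and with deaths $d_1,\dots,d_{2\ell}$ that all lie in the start set. The other start vertices are \emph{permanent}. Put $A_*=\{d_1,\dots,d_\ell\}$ and $B_*=\{b_{\ell+1},\dots,b_{2\ell}\}$, and call $M=S_\ell$ the \emph{middle set}. The presentation is a \emph{joint} if the following hold.
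\begin{enumerate}[(J1)]
\item Each $b_i$ is adjacent to $d_i$, and for $i<2\ell$ also to $d_{i+1}$ and $b_{i+1}$.
\item All bags are solid.
\item Any two vertices of the start set have more than $\ell/8$ common neighbours in $A_*$. The same holds for the end set and $B_*$.
\item Let $\nu_j$ count the permanent vertices with at most one neighbour among the last $j$ births. Then $\prod_{j=1}^\ell(1+\nu_j)\le10^\ell\prod_{j=1}^\ell(1+k(j+1)2^{-j})$. The same holds for the first $j$ deaths.
\end{enumerate}
The right-hand side in (J4) is at most $10^\ell\,2^{h+\binom h2}(h+1)!\,e^{h+3}\le K/\eps$.

All four conditions are increasing in the edges. The first has probability at least $2^{-6\ell}$, and the next two have probability $1-o(1)$. Each half of (J4) has probability at least $9/10$, by Markov's inequality for $\sum_j(1+\nu_j)/(1+\ex\nu_j)$ and the inequality of arithmetic and geometric means. By Harris' inequality, joints have weight at least $1/K$ for $x\ge1/6$.

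The next object depends on an integer $p=O(\sqrt h)$. It is not used until $p$ has been fixed in Lemma~\ref{le:cable}. A \emph{lock} is a presentation without tufts, with all deaths in its start set, that consists of a joint, then $4p$ steps, then a second joint. Let $D^-$ and $D^+$ be the deaths and births of the $4p$ central steps. We require that there is no edge between $D^-$ and $D^+$. We also require that every birth of the first joint has at least $2p$ neighbours in $D^-$, and that every death of the second joint has at least $2p$ neighbours in $D^+$. The first requirement has probability at least $2^{-16p^2}$. The remaining ones are increasing and concern other pairs. So locks also have weight at least $1/K$.

An \emph{assembly} consists of a bounded number of \emph{parts}, each a good segment, a joint or a lock, arranged in a rooted tree. The start set of each part is identified with the end set of its parent. The following rules apply.
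\begin{itemize}
\item A segment has exactly one child, which is a joint or a lock. A lock lies between two segments. A joint has no child, or one segment, or two joints as children.
\item If a joint or lock is followed by a segment, then its last birth lies in the end set of that segment or has a neighbour in the segment outside its start set.
\end{itemize}
By goodness, the second rule excludes at most a fraction $2\ell/k$ of the identifications. An assembly remembers its parts. Its joints include the two in each lock. A joint at the root or at a leaf is \emph{outer}, and so is its unglued end.

Every start vertex of a joint is adjacent to one of its births, and the births are connected. Using tightness and the second rule, induction from the leaves shows that the vertices added from any given step onwards form a connected set. In particular, an assembly without branching yields a segment when its parts are forgotten.

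The \emph{cut} of a joint is the partition $(A,M,B)$ of all vertices in which $M$ is its middle set and $B$ consists of the vertices added from step $\ell+1$ of the joint onwards. There are no edges between $A$ and $B$, and $B$ is connected.

\begin{lemma}\label{le:glue}
Fix the shape of an assembly. For each part fix a family $\cF_i$ that is closed under adding edges inside either end. At each gluing, impose a condition that does not depend on the edges inside the ends of parts, and that holds for at least a fraction $1/K$ of the identifications. Then the resulting assemblies have weight at least $K^{-1}\prod_i\cF_i(x)$.
\end{lemma}
\begin{proof}
The \emph{frame} of a part is obtained by forgetting the edges inside its ends. Let $\pi_i$ be the probability that a frame becomes a member of $\cF_i$ when these edges are chosen uniformly. Replace $\cF_i$ by the family of all completions of its frames, counted with the factor $\pi_i$. This preserves its weight and makes it free at both ends, so the product rule applies. A pair of vertices common to two parts lies inside an end of each. Hence, for given glued frames, Harris' inequality shows that all parts belong to their families with probability at least $\prod_i\pi_i$.
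\end{proof}

\begin{lemma}\label{le:cuts}
Fix a graph $G$, and consider the joints of all assemblies whose graph is $G$.
\begin{enumerate}[(a)]
\item The joints contained in a given vertex set $U$ have at most $K|U|^3$ different cuts.
\item Given a presentation of $G$, the joints whose middle set is near a given bag have at most $K$ different cuts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J,J'$ be joints with cuts $(A,M,B)$ and $(A',M',B')$. Suppose that $|M'\setminus M|\le\ell/8$, and that there are vertices $a\in A_*\cap A_*'$ and $b\in B_*\cap B_*'$. We claim that, given $J$ and $b$, there are at most $2^{4\ell}$ possible cuts of $J'$.

By (J3), the set $A_*\setminus M'$ is connected. It contains $a$, so it lies in $A'$. Every start vertex of $J$ has a neighbour in it. Thus the start set of $J$ avoids $B'$, and likewise its end set avoids $A'$. In particular, $M'$ contains the permanent vertices of $J$. The same holds with $J$ and $J'$ exchanged.

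Let $z\in M'\cap B$, and choose a neighbour $y\in A_*'$ of $z$ by (J1) or (J3). We have just seen that $y\notin B$, so $y\in M$. As $y\in A'$, it is not in the end set of $J$. So $y$ is a death of $J$, and $z$ must be a birth of $J$. Symmetrically, $M'\cap A$ consists of deaths of $J$. This leaves at most $2^{4\ell}$ choices for $M'$, and $B'$ is the component of $G-M'$ containing $b$. The claim follows.

Two middle sets near the same bag differ by at most $8r\le\ell/8$ vertices. For (a), apply Lemma~\ref{le:near} to a tree-decomposition of $G[U]$ of width at most $k$ with at most $|U|$ bags, and classify the joints by a bag and the vertices $a,b$.

For (b), let $M$ be near the bag $V_t$. It suffices to restrict $a$ and $b$ to $O(k)$ choices. For $\ell\le i\le2\ell$, let the set $S_i$ of the joint be near $V_{t_i}$, with $t_\ell=t$. A bag between $V_{t_i}$ and $V_{t_{i+1}}$ contains their intersection, so it has at most $8r$ vertices outside $S_i\subseteq M\cup B_*$. Also $|V_{t_{2\ell}}\setminus V_t|\ge\ell-8r$. Walk from $t$ towards $t_{2\ell}$ until the first bag with $13r$ vertices outside $V_t$. Fewer than $4r$ of these are in $M$, so one of them is in $B_*$. There is at most one such first bag on each side of $t$. The same argument applies to $A_*$.
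\end{proof}

\begin{lemma}\label{le:decode}
Suppose that we are given the shape and the graph of an assembly, and its start set if the root is a segment. Suppose also that each joint is specified by its cut or, if it is outer, possibly by its outer end instead. Then there are at most $K\eps^{-c}$ possible assemblies, where $c$ is the number of outer joints specified by their cuts.
\end{lemma}
\begin{proof}
We recover each joint step by step. Suppose that we know its set $S_i$ and the set $B_i$ of vertices added after its $i$th step. Then $d_{i+1}$ has exactly one neighbour in $B_i$, namely $b_{i+1}$, so it suffices to find the deaths. We allow $k$ choices for the first one. Afterwards, call a vertex of $S_i$ a \emph{candidate} if it is adjacent to $b_i$ and has exactly one neighbour in $B_i$. By (J1), $d_{i+1}$ is a candidate. Along the true sequence no vertex is a candidate twice, since its number of neighbours in $B_i$ drops from two to one only once.

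If something is glued to the end set, then at most $3\ell$ permanent vertices are ever candidates, by goodness or by (J3) for the next joint. So the numbers of candidates have sum at most $7\ell$ and product at most $2^{7\ell}$. If nothing is glued there, their product is at most $2^{4\ell}\prod_j(1+\nu_j)\le K/\eps$. Choosing a uniform candidate at each stage finds any given true sequence with probability at least the reciprocal of these bounds. They therefore bound the number of true sequences.

The same argument works backwards. The joints determine the segments, and the central steps of a lock can be ordered in at most $(4p)!^2\le K$ ways.
\end{proof}

\subsection{The number of segments}

\begin{proposition}\label{pro:segments}
The radius of convergence of $P$ is $\rho$. We have $P(\rho e^{-\eta})\le K/\eta$ for $0<\eta\le1$, and $1/K\le q_L\le K$ for all $L\ge0$.
\end{proposition}
\begin{proof}
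Let $1/6\le x<\rho$, and let $P_g$ be the weight of the good segments. The assemblies of shape segment, joint, segment, joint have weight at least $P_g(x)^2/K$. By Lemmas~\ref{le:cuts}(b) and~\ref{le:decode}, a segment of size $L$ arises from at most $KL$ of them. Hence $P_g^2\le KxP'$. By~\eqref{eq:good}, $P\le2P_g+K$. So either $P(x)\le K$, or $P(y)^2\le KyP'(y)$ for all $y\in[x,\rho)$. In the second case, integration gives $1/P(x)\ge\log(\rho/x)/K$. This proves the bound on $P$.

It follows that $\sum_{i\le L}q_i\le KL$ for $L\ge1$. Put $\tilde q_i=\sum_{u\ge0}2^{-u}q_{i-u}$. Remove from a tight presentation the step that adds the $i$th new vertex. By~\eqref{eq:tuft}, this gives $q_L=O(\tilde q_i\,\tilde q_{L-i})$ for $1\le i\le L$. By averaging, both factors are at most $K$ for some $i$. So $q_L\le K$.

Next take $L=\lfloor\sqrt k\rfloor$ steps without tufts, with all deaths in the start set and all edges $b_id_i$ and $b_id_{i+1}$ present. Such a presentation is tight. It is determined by its segment, because $d_1$ is the only death with just one neighbour among the births, and so on. Hence $(\rho/4)^L\le2q_L\le K$. So $\rho<5$, and $\rho$ is the radius of convergence.

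For $L\ge1$, cut a tight presentation into blocks, closing a block as soon as its size reaches $L$. If the blocks had total weight less than $1$ at $\rho$, the same would hold slightly beyond $\rho$, and $P$ would converge there. So by~\eqref{eq:tuft}, the sum $\sum_{u\ge1}q_{L-u}k^{-(u-1)/2}$ is bounded away from zero. By the upper bound, $q_{L-u}\ge1/K$ for some $u=O(1)$.

Finally, append to a segment a step without tuft whose birth and death are adjacent. The result is a segment, which arises in at most $k$ ways. Thus $q_{i+1}\ge q_i/(4k)$, and the lower bound follows.
\end{proof}

From now on weights are evaluated at $\rho$ unless stated otherwise. The product rule gives the following consequence.
\begin{equation}\label{eq:defect}
\parbox{0.86\textwidth}{If a family of presentations has weight $w$, then the segments of size $L$ with a tight presentation containing one of them as a run have weight at most $K(L+1)w$.}
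\end{equation}
In particular, the segments of size $L$ that are not good have weight at most $K2^{-L}+K(L+1)2^{-h^2}$.

Put $m_0=\lfloor2^{h^2/4}\rfloor$. Call a family of segments \emph{hereditary} if it is free at both ends and contains every run of every tight presentation of its members.

\begin{lemma}\label{le:decay}
If $\cY$ is hereditary and its members of size at most $m_0$ have weight at most $K$, then $\cY(\rho e^{1/K})\le K$.
\end{lemma}
\begin{proof}
Let $y_a$ be the weight of the members of size $a$. By averaging, there is $1\le L\le K$ with $\sum_{u\ge1}2^{-u}y_{L-u}\le1/k$. Cut a tight presentation into blocks as in the previous proof. At $x=\rho e^{1/L}$ the blocks have weight $O(1/k)$ by~\eqref{eq:tuft}, and the final incomplete block has weight at most $K$.
\end{proof}

\subsection{Structural analysis}

Given an integer $\Lambda$, call a presentation \emph{clean} if the following hold.
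\begin{enumerate}[(C1)]
\item All bags are solid.
\item Every tuft has at most $k$ vertices, each with at least $k/5$ neighbours in the bag.
\item $|S_i\cap S_j|\le\sqrt k$ whenever $j-i\ge2k^2$.
\item $S_i\cap S_j=\emptyset$ whenever $j-i\ge\Lambda$.
\end{enumerate}
A segment is clean if it has a clean tight presentation.

\begin{lemma}\label{le:clean}
For a suitable $\Lambda\le K$, the segments of size $L$ that are not clean have weight at most $K(L+1)2^{-h^2}$.
\end{lemma}
\begin{proof}
Steps violating (C1) or (C2) have weight at most $2^{-h^2}$, so~\eqref{eq:defect} applies to them.

For (C3), consider the segments having a tight presentation with $k$ steps. Their weight is at most $K$, since those of size greater than $4k$ contribute at most $2^{-4k}11^k$. Those in which at most $k/100$ start vertices die have weight at most $2^k(6/100)^k$: once these vertices are chosen, every step has at most $k/100$ possible deaths. Among the others, by symmetry, a prescribed set of more than $\sqrt k$ start vertices survives in a fraction at most $0.99^{\sqrt k}$. So the segments in which this set survives have weight at most $1/2$. Concatenating $2k$ of them and summing over the set gives weight at most $2^k2^{-2k}$. The argument for~\eqref{eq:defect} applies to this family of segments too.

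For (C4), let $\cY$ be the hereditary family of segments whose ends intersect. Let $y$ be the weight of its members of size at most $m_0$. Consider the assemblies of shape $F_1$, joint, $F_2$, joint, in which
\begin{itemize}
\item $F_1\in\cY$ has size $a\le m_0$, and $F_2$ has size $2m_0-a$;
\item both have tight presentations satisfying (C1)--(C3);
\item the first death $v$ of the first joint lies in the start set of $F_1$.
\end{itemize}
By Lemma~\ref{le:glue} and the bounds above, they have weight at least $(y-K)/K$. They yield segments of one fixed size. We show that each segment arises at most $K$ times, so that $y\le K$.

Fix the segment and $v$, for which there are at most $k$ choices. Take two such assemblies, with bags $V_i$ and $V_i'$, and let $V_t$ and $V'_{t'}$ be their last bags containing $v$. In either assembly, bags at distance at least $W=5k^2$ share at most $\sqrt k$ vertices. Let $V_i'$ be near $V_{f(i)}$. Then $|f(i+1)-f(i)|\le W$.

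The bag $V_i$ contains at least $k/5$ neighbours of $v$ if $i\le t$. It contains at most $\sqrt k$ if $i\ge t+W$, as these also lie in $V_t$. The same holds for $V_i'$ and $t'$. Hence $f(t')<t+W$ and $f(t'+W)>t$, so $|f(t')-t|\le W^2$. Keeping the first assembly fixed, we see that the middle set of the first joint of any other is near one of $K$ bags. Lemmas~\ref{le:cuts}(b) and~\ref{le:decode} give the claimed multiplicity.

By Lemma~\ref{le:decay}, the members of $\cY$ of size at least a suitable $\Lambda\le K$ have weight at most $2^{-k}$. We conclude as for (C3).
\end{proof}

Put $R=k^4\Lambda$. A \emph{cable} is a good clean segment of size $R$ or $R+1$ whose ends are joined by $k-p$ disjoint paths.

\begin{lemma}\label{le:cable}
There is a multiple $p=O(\sqrt h)$ of $8$ such that the cables of each of the two sizes have weight at least $1/K$.
\end{lemma}
\begin{proof}
Consider the following runs and their reversals.
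\begin{enumerate}[(i)]
\item Runs of $\ell$ steps in which more than $\ell/10$ of the births die.
\item Runs of $\ell$ steps whose end set contains $\ell/2$ of the births, and $p/8$ further vertices adjacent to none of these.
\item Runs of at most $2\ell$ steps in which some $S_i$ contains $3p/8$ of the births and a disjoint set of $3p/8$ of the deaths, with no edge between them.
\end{enumerate}
Union bounds show that their weights are at most $K(\ell/k)^{\ell/10}$, $Kk^{p/8}2^{-p\ell/16}$ and $K2^{-p^2/8}$, with $K$ independent of $p$. Let $p/\sqrt h$ be a large constant, up to rounding. By~\eqref{eq:defect}, the good segments of size $R$ with a clean tight presentation avoiding (i)--(iii) have weight at least $1/K$, and likewise for $R+1$. We show that they are cables.

Otherwise Menger's theorem gives a partition $(A,X,B)$ of the vertices with $|X|<k-p$ and no edges between $A$ and $B$, where the start set avoids $B$ and the end set avoids $A$. Put $\alpha_i=|S_i\cap A|$ and $\beta_i=|S_i\cap B|$. Since there are no holes, $\min(\alpha_i,\beta_i)<r$. Choose $t$ with $|\alpha_t-\beta_t|\le1$. Then $|X\setminus S_t|\le2r$.

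For $i\ge t+\ell$, the absence of (i) gives $\alpha_i+\beta_i\ge0.9\ell-2r$. So the smaller of the two cannot become the larger in this range, and it is $\alpha_i$ at the end set. Hence at least $\ell/2$ vertices of $S_{t+\ell}\setminus S_t$ lie in $B$, and the absence of (ii) gives $\alpha_{t+\ell}<p/8$. Symmetrically, $\beta_{t-\ell}<p/8$. If $t+\ell$ or $t-\ell$ is out of range, we use the corresponding end instead, where the bound is trivial.

Linking each death to the birth of the same step splits the bag vertices into $k$ disjoint threads, each meeting every $S_i$ once. At least $p$ threads avoid $X$. So we can choose $3p/4$ threads avoiding $X$ that are in $A$ at time $t-\ell$ and in $B$ at time $t+\ell$. At some time in between, exactly half of them are in $B$. The current vertices of that half were born after time $t-\ell$, and those of the other half die by time $t+\ell$. This is a run of type (iii), a contradiction.
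\end{proof}

\section{A canonical decomposition}\label{sec:necks}

\subsection{Necks and pieces}

Put $s=k-4p$. Let $S$ be an $s$-set of vertices. A \emph{clique model on $S$} is a family of disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}, one containing each vertex of $S$. A set $W$ disjoint from $S$ is \emph{strong} for $S$ if it is connected and, for every $Z\subseteq W$ with $|Z|\le1$, there is a clique model on $S$ inside $S\cup(W\setminus Z)$ that uses no edge inside $S$. In that case every vertex of $S$ has a neighbour in $W$, and $|W|\ge s-1$. Connected supersets of $W$ avoiding $S$ are strong too.

A \emph{neck} of a connected graph $G$ is an $s$-set $S$ such that $G-S$ has exactly two components, both strong for $S$. We call them its \emph{sides}.

\begin{lemma}\label{le:nested}
Any two necks $S,S'$ are nested: their sides can be named $A,B$ and $A',B'$ so that $A\subseteq A'$ and $B'\subseteq B$.
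\end{lemma}
\begin{proof}
Suppose that $S$ meets both $A'$ and $B'$. Each side of $S$ connects any two vertices of $S$, so $S'$ meets both $A$ and $B$. Take $z\in S'\cap A$ and a clique model on $S$ in $S\cup A$ that avoids $z$. For $x\in S\cap A'$ and $y\in S\cap B'$, the union of their branch sets is connected, so it meets $S'\cap A$. Hence $S'\cap A$ meets all branch sets of $S\cap A'$ or all those of $S\cap B'$, and it also contains $z$. The same holds for $B$. Therefore
\[
\min(|S'\cap A|,|S'\cap B|)>\min(|S\cap A'|,|S\cap B'|).
\]
Exchanging $S$ and $S'$ gives a contradiction.

So $S$ avoids $B'$, say. Then $B'$ lies in one side $B$ of $S$. Hence $S'\subseteq B\cup S$, and $A\subseteq A'$.
\end{proof}

\begin{lemma}\label{le:replace}
Let $S$ be a neck with sides $A,B$. Replace $B$, with its incident edges, by any other strong set, and change the edges inside $S$ arbitrarily. Then the necks contained in $A\cup S$ stay the same.
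\end{lemma}
\begin{proof}
Clearly $S$ remains a neck. Let $S'\ne S$ be an $s$-subset of $A\cup S$. One component $C$ of $G-S'$ contains $B$ and $S\setminus S'$. The set $C\setminus B$ is unaffected by the replacement, and so are the other components with their incident edges.

Let $H$ arise from the graph induced by $S'\cup(C\setminus B)$ by first deleting the edges inside $S'$ and then making $S$ a clique. It does not depend on the replacement. We claim that $C$ is strong for $S'$ if and only if $H-Z$ has a clique model on $S'$ for all $Z\subseteq C\setminus B$ with $|Z|\le1$. In one direction, remove $B$ from the branch sets; the clique $S$ keeps them connected and adjacent. In the other, enlarge each used vertex of $S$ to its branch set in a clique model in $S\cup B$, which can be chosen to avoid any prescribed vertex of $B$.
\end{proof}

A nested family of separations with non-empty sides is induced by a unique tree-decomposition having one edge for each separation, see~\cite{CDHS}. Apply this to the necks of a connected graph of tree-width at most $k$. The subgraph induced by a bag, together with the necks of the incident edges, is a \emph{piece}. Its \emph{degree} is the number of these distinguished necks. A piece contains no other neck, because all necks have the same cardinality.

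\begin{proposition}\label{pro:bijection}
The family of pieces is free at the distinguished sets. Gluing arbitrary pieces along a tree, using each distinguished set once, gives a connected graph of tree-width at most $k$ whose necks are exactly the gluing sets.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{le:replace} to one distinguished set at a time. It gives freeness. It also shows that, if arbitrary strong sets are attached at all distinguished sets of a piece, then the necks inside the piece are exactly these sets. By induction from the leaves, both sides of every gluing set are therefore strong. Any neck of the glued graph is nested with the gluing sets, so it lies in one piece, and hence is a gluing set.

A piece with its distinguished sets made into cliques is a minor of the graph it came from. So it has tree-width at most $k$, and gluing along cliques preserves this bound.
\end{proof}

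\subsection{Necks are frequent}

From now on, a lock in an assembly always lies between two cables, and we restrict the identifications as follows. In the following cable, every vertex outside the start set with at least $k/5$ neighbours in it must be adjacent to a birth of the second joint of the lock. The mirror condition is imposed on the preceding cable. By (C2) and (C3), there are at most $3k^3$ such vertices. So this excludes a fraction at most $3k^3(4/5)^{2\ell}=o(1)$ of the identifications, and Lemma~\ref{le:glue} applies.

Let $S$ be the $s$-set common to the two joints of a lock. Let $W^+$ consist of the vertices outside $S$ of the second joint and the following cable. Define $W^-$ symmetrically.

\begin{lemma}\label{le:lock}
The sets $W^-$ and $W^+$ are strong for $S$ and contain all neighbours of $S$ outside $S$. Moreover, $S$ separates the vertices added from the central steps of the lock onwards from all other vertices.
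\end{lemma}
\begin{proof}
The separation holds because there are no edges between $D^-$ and $D^+$. The assertion about neighbours follows from (C4). We prove that $W^+$ is strong, using only properties that are invariant under reversal. Write $J$ for the second joint.

By (J3), the set $D^+$ and the births of $J$ form a connected set. Consider a component of the cable minus its start set, and its earliest vertex, counting a birth before the tuft of its step. The neighbours of this vertex in the bag where it appears all lie in the start set. There are at least $k/5$ of them, so it is adjacent to a birth of $J$. Thus $W^+$ is connected.

Fix $Z\subseteq W^+$ with $|Z|\le1$. Take $k-p-1$ disjoint paths between the ends of the cable that avoid $Z$ and meet its start set only in their first vertices. Let $Q$ be the set of these first vertices. It misses $p+1$ vertices of the end set of $J$. We assign distinct vertices of $Q$ to the vertices of $S$ as follows.
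\begin{itemize}
\item A permanent vertex of $J$ in $S\cap Q$ is assigned to itself.
\item A permanent vertex in $S\setminus Q$ gets an adjacent birth in $Q$, which is possible by (J3).
\item A death $d_i$ gets $b_i$ if that vertex is in $Q$ and still available. Otherwise it gets a neighbour in $D^+\cap Q$.
\end{itemize}
The last choice can be made greedily. Indeed, each death has at least $2p$ neighbours in $D^+$, while the number of deaths concerned plus $|D^+\setminus Q|$ is at most $p+1$. Now every vertex of $S$ \emph{owns} a path, and at least one path is \emph{vacant}.

For $1\le j\le3k^2$, let the $j$th \emph{layer} consist of the first vertex of each path in the set $S_{j\Lambda}$ of the cable. By (C4) the layers are disjoint, and every path visits them in order. A layer is hole-free, and any two of its vertices have at least $k/6$ common neighbours in it.

We grow each branch set along the path that it currently owns, and use three layers to make a given pair $x,y\in S$ adjacent. Let $\pi_0$ be a vacant path. At least $k/7$ paths not owned by $x$ or $y$ are adjacent to $\pi_0$ in the first layer. At least $k/7$ paths are adjacent to the paths of both $x$ and $y$ in the third layer. The second layer has no hole, so it has an edge between a path $\pi_1$ of the first kind and a path $\pi_2$ of the second kind. In the first layer, the owner of $\pi_1$, if any, moves to $\pi_0$. In the second layer, the owner of $\pi_2$, if any, moves to $\pi_1$. In the third layer, we add the vertex of $\pi_2$ to the branch set of $x$. Afterwards $\pi_2$ is vacant. Treating all pairs in turn gives the clique model.
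\end{proof}

A \emph{local neck} of a segment is a triple of disjoint sets $(W^-,S,W^+)$ avoiding both ends, with $|S|=s$, such that
\begin{itemize}
\item $W^-$ and $W^+$ are strong for $S$ and contain all its neighbours outside $S$;
\item $S$ separates $W^-$ and the start set from $W^+$ and the end set.
\end{itemize}
The family $\cY_0$ of segments without a local neck is hereditary.

\begin{proposition}\label{pro:pattern}
We have $\cY_0(\rho e^{1/K})\le K$.
\end{proposition}
\begin{proof}
Let $y$ be the weight of the members of $\cY_0$ of size at most $m_0$. Consider the assemblies of shape
\[
F_1,\ \text{joint},\ \text{cable},\ \text{lock},\ \text{cable},\ \text{joint},\ F_2,\ \text{joint}.
\]
Here the cables have size $R$, the segment $F_1\in\cY_0$ is clean of size $a\le m_0$, and $F_2$ is clean of size $2m_0-a$. These assemblies have weight at least $(y-K)/K$. By Proposition~\ref{pro:segments} and Lemma~\ref{le:decay}, it suffices to show that a segment arises from at most $K$ of them.

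Let $\delta$ be the graph distance from the start set of the resulting segment. In any such assembly, bags have diameter at most $2$, tuft vertices are adjacent to their bag, and each vertex lies in at most $K$ bags. A path from the start set to a vertex meets all bags up to its first appearance. This has two consequences. First, if $u$ appears no later than $v$, then $\delta(u)\le\delta(v)+3$. Second, $\delta$ takes each value at most $K$ times.

Call the union of the parts strictly between $F_1$ and $F_2$ the \emph{centre}. It is connected and has a fixed number $n_0\le K$ of vertices. Let $D$ be the minimum of $\delta$ on the centre, and choose an assembly of the given segment that maximises $D$. Suppose that another one has minimum $D'$ with $0<D'<D-n_0-3$. Then its centre lies in the segment $F_1$ of the chosen assembly and avoids both ends of $F_1$. By the first consequence above, the vertices of the end set of $F_1$ appear after this centre in the other assembly. So Lemma~\ref{le:lock} gives a local neck of $F_1$, a contradiction.

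Thus all centres lie in one set of at most $K$ vertices. Lemmas~\ref{le:cuts}(a) and~\ref{le:decode} complete the proof.
\end{proof}

\subsection{Generating functions of pieces}

Pieces are glued along $s$-sets. From now on, the \emph{size} of a structure is therefore its number of vertices minus $s$. Its \emph{$s$-weight} is defined as in~\eqref{eq:weight}, with $Z_L$ replaced by $\frac{(s+L)!}{s!}2^{\binom s2}(k2^k)^L$. The product rule holds for $s$-weights and $s$-sets. Put $\omega=k^{4p}$. As $p^2=O(h)$, the $s$-weight is $\omega^{-2}k^{O(1)}$ times the weight.

Let $\Phi_j(x)$ be the $s$-weight of the pieces of degree $j$, with their distinguished sets ordered. For $j\ge1$ these pieces have positive size. By Proposition~\ref{pro:bijection}, the graphs with $v\ge2$ pieces have $s$-weight
\begin{equation}\label{eq:trees}
\frac1{v!}\sum_T\prod_{i=1}^v\Phi_{\deg_T(i)}(x),
\end{equation}
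where $T$ ranges over the trees on $\{1,\dots,v\}$.

\begin{proposition}\label{pro:pieces}
There is $\rho_*=\rho(1+O(\eps^{1/4}))$ with $\Phi_2(\rho_*)=1$, and the following hold.
\begin{enumerate}[(a)]
\item At $x=\rho_*e^{1/K}$ we have $\Phi_1\le K\eps/\omega$, and $\Phi_j\le j!\,K^j\omega^{j-2}$ for $j\ge2$. At the same point, the connected graphs with more than $k$ vertices and no neck have $s$-weight at most $K$.
\item $\Phi_1(\rho_*)\ge\eps/(K\omega)$ and $\Phi_3(\rho_*)\ge\omega/K$.
\item The numbers $u_L=[z^L](1-\Phi_2(\rho_*z))^{-1}$ satisfy $u_L\ge1/K$ for two consecutive values $L\le K$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Upper bounds.} Let $G$ have more than $k$ vertices and $j\ge0$ distinguished $s$-sets. Suppose that the graph $G^+$ obtained by making them cliques has tree-width at most $k$. We decompose $G^+$ in the manner of~\cite{ACP}. Call $(S,C)$ \emph{admissible} if $S$ is a $k$-set, $C$ is a component of $G^+-S$, and $G^+[S\cup C]$ has tree-width at most $k$ after making $S$ a clique.

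As the root, take a bag of a smooth decomposition of $G^+$, containing the first distinguished set if there is one. Every component of its complement forms an admissible pair with a $k$-subset of this bag. Given an admissible pair $(S,C)$, a smooth decomposition witnessing admissibility has a bag $S\cup\{b\}$. This bag becomes a node. Every component of $C\setminus\{b\}$ is admissible with a $k$-subset of it, and this subset contains $b$ because $C$ is connected. At each node, the components that have at most $h$ vertices and meet no distinguished set form the tuft. The other components are treated recursively and give the children.

Each distinguished set lies in the bag of the node where its last vertex appears. Call that node \emph{terminal}. A node is \emph{special} if it is the root, is terminal, or does not have exactly one child. A childless node that is neither the root nor terminal is a \emph{tip}. Its tuft has at least $h$ vertices.

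The nodes between two consecutive special nodes form a presentation in $G$. It is tight in $G^+$, since the sets $C$ are connected. A vertex of a distinguished set that is added in this presentation survives to its end set. So it is tight in $G$ as well.

With $b$ tips there are at most $2(b+j)+1$ special nodes. Their tree and the positions of the terminals can be chosen in $j!\,e^{O(b+j+1)}$ ways. There are at most $K\omega$ choices for each distinguished set in its bag, and $k+1$ for each start set. Suppose that all the segments belong to a family $\cY$ that is free at both ends. By~\eqref{eq:tuft}, the structures with $b$ tips then have weight at most
\begin{equation}\label{eq:skeleton}
j!\,(K\omega)^j\,(K\eps)^b\,\big(K\cY(x)\big)^{2(b+j)+1}.
\end{equation}

Now let $G$ be a piece. A local neck of one of these segments would be a neck of the graph that the piece came from. It would lie in the piece and avoid the distinguished sets, which is impossible. So we may take $\cY=\cY_0$ and $x=\rho e^{1/K}$, and sum over $b$. A piece of degree $1$ has at least $2s-1$ vertices. So it has a tip or a root tuft with at least $h$ vertices, which gives the factor $\eps$. Finally, the pieces of degree $j\ge2$ with $s+L\le k$ vertices number at most $2^{\binom{s+L}2}k^{Lj}$, so their $s$-weight is at most $K\omega^{j-2}$. This proves the bounds in (a) at $\rho e^{1/K}$.

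We record a consequence. Suppress the pieces of degree $2$, so that each edge of the tree stands for a possibly empty \emph{chain} of them. If the admitted chains have $s$-weight at most $U$, where $U\ge1$, then the graphs whose tree has $b\ge2$ leaves have $s$-weight at most
\begin{equation}\label{eq:leaves}
\omega^{-2}(K\eps U^2)^b .
\end{equation}
Indeed, root the tree at a leaf. There are $e^{O(b)}$ plane shapes, each with fewer than $2b$ edges, and a node of degree $j$ contributes $\Phi_j/(j-1)!$.

\emph{The point $\rho_*$.} Let $\eta=\eps^{1/4}$. By~\eqref{eq:skeleton} with $j=0$ and Proposition~\ref{pro:segments}, the graphs of tree-width at most $k$ have finite weight at $\rho e^{-\eta}$. Lemma~\ref{le:lock} shows that $\Phi_1\ne0$. Hence $\Phi_2(\rho e^{-\eta})<1$ by~\eqref{eq:trees}.

Suppose that $\Phi_2(\rho e^{2\eta})\le1$. Then chains have $s$-weight at most $2/\eta$ at $\rho e^\eta$. By~\eqref{eq:leaves}, the connected graphs have finite weight there, and by the exponential formula so do all graphs of tree-width at most $k$. A graph on $n$ vertices underlies at most $n^{2k}$ segments, so $P$ would converge beyond $\rho$. This contradiction gives $\rho_*$, and (a) follows. Note that $u_L\le1$, since $u_L$ is a renewal probability.

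\emph{Lower bounds.} Structures of size at most $K$ have the same weight at $\rho$ and at $\rho_*$, up to a factor $2$. Consider the assemblies of shape
\[
\text{joint},\ \text{cable},\ \text{lock},\ \text{cable},\ \text{lock},\ \text{cable},\ \text{joint}.
\]
By Lemmas~\ref{le:glue}, \ref{le:cuts}(a) and~\ref{le:decode}, their graphs have $s$-weight at least $\eps^2/(K\omega^2)$, for either size of the middle cable. The locks give two necks. The size $L$ of the portion between them takes one of two consecutive values, according to the size of that cable. By~\eqref{eq:leaves} with $U=K$, graphs with at least three leaves contribute at most $K\eps^3/\omega^2$. Hence $K\Phi_1(\rho_*)^2u_L\ge\eps^2/\omega^2$. Together with (a), this proves (c) and the bound on $\Phi_1$.

Finally, take three assemblies of shape joint, cable, lock, cable, joint. Attach two of them to the end set of the third. The resulting graphs have at least three leaves and $s$-weight at least $\eps^3/(K\omega^2)$. By~\eqref{eq:leaves} again, $K\Phi_1(\rho_*)^3\Phi_3(\rho_*)\ge\eps^3/\omega^2$. This gives the bound on $\Phi_3$.
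\end{proof}

\section{Proof of the asymptotic formula}

We normalise the generating functions by setting
\[
y_*=\sqrt{2\Phi_1(\rho_*)/\Phi_3(\rho_*)},\qquad g_j(z)=y_*^{\,j-2}\Phi_j(\rho_*z),\qquad \beta=g_1(1),\qquad \mu=g_2'(1).
\]
Then $g_2(1)=1$ and $g_3(1)=2\beta$. Each product in~\eqref{eq:trees} becomes $y_*^2\prod_ig_{\deg_T(i)}$. By Proposition~\ref{pro:pieces}, $\beta=\sqrt\eps\,k^{O(1)}$ and $1\le\mu\le K$. We define
\[
N=N_k=\frac{\mu}{2\beta}=\eps^{-1/2}k^{O(1)},
\]
which has the order stated in Theorem~\ref{te:scaling}. We write $m=n-s$ and $\lambda=m/N$.

By Proposition~\ref{pro:pieces} and the convexity of $t\mapsto\log g_j(e^t)$, there is a disc $\mathbb D=\{|z|\le e^{1/K}\}$ on which
\begin{equation}\label{eq:g}
|g_1|\le2\beta,\qquad|g_2|\le2,\qquad|g_3|\le4\beta,\qquad|g_j|\le j!\,(K\beta)^{j-2}\quad(j\ge4).
\end{equation}
After shrinking $\mathbb D$, the first two derivatives satisfy the same bounds multiplied by $K$.

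\begin{lemma}\label{le:aperiodic}
After shrinking $\mathbb D$ again, $|1-g_2(z)|\ge\min(\mu|1-z|/2,\,1/K)$ on $\mathbb D$.
\end{lemma}
\begin{proof}
Let $X_1,X_2,\dots$ be independent with generating function $g_2$. Some partial sum equals $L$ with probability $u_L$. So for real $\theta$,
\[
u_L|1-e^{i\theta L}|^2\le\ex\Big(\sum_{j\le L}|1-e^{i\theta X_j}|\Big)^2\le2L^2\big(1-\operatorname{Re}g_2(e^{i\theta})\big).
\]
Proposition~\ref{pro:pieces}(c) now gives $|1-g_2(z)|\ge|1-z|^2/K$ for $|z|=1$. Within distance $1/K$ of $1$, the lemma follows from Taylor's formula. Elsewhere in a thin annulus around the unit circle, it follows from the last bound and $|g_2'|\le K$. Further inside, it follows from $|g_2(z)|\le|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:count}]
Trees of pieces attached to a given neck are counted by the power series $Y(z)$ that solves
\begin{equation}\label{eq:Y}
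Y=\sum_{j\ge1}g_j(z)\frac{Y^{j-1}}{(j-1)!}.
\end{equation}
Put $z=e^{w/N}$. For $|w|\le30$ and $|Y|\le100$, equation~\eqref{eq:Y} divided by $\beta$ reads
\[
Y^2+2wY+1+O(K\beta)=0,
\]
with an analytic error term. For $|w|\le20$, Rouch\'e's theorem gives exactly two roots with $|Y|<50$. Their sum is $-2w+O(K\beta)$ and their product is $1+O(K\beta)$. Both are analytic in $w$ and real on the real axis. So the squared difference of the roots equals $4(w-w_0)(w-w_1)(1+O(K\beta))$, with real numbers
\[
w_0=-1+O(K\beta),\qquad w_1=1+O(K\beta).
\]

On the part of $\mathbb D$ outside $\{|w|<10\}$, Lemma~\ref{le:aperiodic} gives $|1-g_2|\ge9\beta$. By~\eqref{eq:g} and Rouch\'e's theorem, equation~\eqref{eq:Y} has exactly one root with $|Y|<1/2$ there, and near $z=0$ this root is $Y(z)$. Hence $Y$ extends to a bounded analytic function on $\mathbb D$ minus the slit $w\in[w_0,w_1]$. Its radius of convergence is $z_0=e^{w_0/N}<1$. On the upper side of the slit it takes the values
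\[
Y_+=-w+O(K\beta)+i\sqrt{(w-w_0)(w_1-w)}\,(1+O(K\beta)).
\]
Let $H(z,Y)$ be a power series with real coefficients that is bounded by $K$ for $z\in\mathbb D$ and $|Y|\le100$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
[z^m]H(z,Y(z))=\frac1{\pi N}\int_{w_0}^{w_1}\operatorname{Im}H(z,Y_+)\,e^{-\lambda w}\,dw+O(Ke^{-m/K}).
\end{equation}

Let $y_*^2C_m$ be the $s$-weight at $\rho_*$ of the graphs in $\mathcal G_{k,n}$ that have a neck. The sizes of the pieces of a graph add up to $m$. So $mC_m$ is the coefficient in~\eqref{eq:cauchy} for
\[
H=\sum_{j\ge1}zg_j'(z)\frac{Y^j}{j!}.
\]
For bounded $w$ this equals $\mu Y^2/2$ plus an analytic error $O(K\beta)$. Hence $\operatorname{Im}H(z,Y_+)=\mu(-w+O(K\beta))\operatorname{Im}Y_+$. We map $[w_0,w_1]$ affinely to $[-1,1]$ and use
\[
\int_{-1}^1\sqrt{1-t^2}\,e^{-\lambda t}dt=\frac{\pi I_1(\lambda)}\lambda,\qquad
\int_{-1}^1(-t)\sqrt{1-t^2}\,e^{-\lambda t}dt=\frac{\pi I_2(\lambda)}\lambda .
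\]
With $\lambda'=\lambda(w_1-w_0)/2$, this gives
\[
mC_m=\frac{\mu}{N}\,z_0^{-m}\,\frac{e^{-\lambda'}}{\lambda'}\big(I_2(\lambda')+O(K\beta)I_1(\lambda')\big)+O(Ke^{-m/K}).
\]
We have $I_1(\lambda)/I_2(\lambda)=O(1+1/\lambda)$ and $\beta/\lambda=\mu/(2m)$. So both error terms are negligible if $C_0$ is large. Multiplying the argument of $\Psi$ by $1+o(1)$ changes its value by a factor $1+o(1)$, uniformly on $(0,\infty)$. Therefore
\begin{equation}\label{eq:Cm}
y_*^2C_m=(1+o(1))\,\frac{y_*^2\mu}{8N^2}\,z_0^{-m}\,\Psi(\lambda).
\end{equation}
Graphs without a neck contribute at most $Ke^{-m/K}$, which is negligible. Multiplying by $\frac{n!}{s!}2^{\binom s2}(k2^k/\rho_*)^m$ proves the theorem with $\gamma_k=k2^k/(\rho_*z_0)$.
\end{proof}

The same computation gives the degrees in the tree of pieces. Let $n_j$ be the number of pieces of degree $j$ in $\mG_{k,n}$.

\begin{proposition}\label{pro:degrees}
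We have $\ex\sum_{j\ge4}j^2n_j=o(1+\lambda)$. If $\lambda\to\lambda_0<\infty$, then $n_1\stackrel{d}{\longrightarrow}B_{\lambda_0}$. If $\lambda\to\infty$, then $n_1/\lambda\stackrel{p}{\longrightarrow}1/2$.
\end{proposition}
\begin{proof}
Apply~\eqref{eq:cauchy} to $H=\sum_{j\ge4}j^2g_jY^j/j!=O(K\beta^2)$ and divide by $C_m$. This bounds the expectation by $K\beta(1+\lambda)$.

For fixed $a\in[1/2,2]$, the proof of~\eqref{eq:Cm} applies with $a\Phi_1$ in place of $\Phi_1$. This multiplies $y_*$, $\beta$ and $\lambda$ by $\sqrt a$. Since $z_0^{-m}=e^{\lambda(1+O(K\beta))}$, we get
\[
\ex[a^{n_1}]=(1+o(1))\,\frac{a\,I_2(\sqrt a\,\lambda)}{I_2(\lambda)}\,e^{O(K\beta\lambda)}.
\]
If $\lambda\to\lambda_0$, this tends to $\ex[a^{B_{\lambda_0}}]$. If $\lambda\to\infty$, then $\lambda^{-1}\log\ex[a^{n_1}]\to\sqrt a-1$, and Chernoff's bound gives the last claim.
\end{proof}

\section{Proof of the scaling limits}

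\subsection{Boltzmann sampling procedure}

Let $\mT$ be the tree of pieces of $\mG_{k,n}$. We ignore the unlikely event that there is no neck. We root $\mT$ at a uniform leaf and order the children of each node uniformly. Each vertex of the graph is \emph{assigned} to the piece nearest the root that contains it.

Put $Y_0=Y(z_0)=1+o(1)$, and define a pair $(\xi,\zeta)$ by
\[
\ex[y^\xi z^\zeta]=\frac1{Y_0}\sum_{j\ge1}g_j(z_0z)\frac{(Y_0y)^{j-1}}{(j-1)!}.
\]
Since $Y_0$ is a double root of~\eqref{eq:Y}, we have $\ex\xi=1$. By~\eqref{eq:g}, $\ex[\xi;\,\xi\ne1]=O(\beta)$ and $\ex\zeta=\mu+o(1)$, and
\begin{equation}\label{eq:iterate}
\ex\big[e^{(\xi+\zeta)/K}y^\xi\big]\le y+k^{-4}\qquad(1\le y\le17).
\end{equation}

The sampler starts with a piece of degree $1$, drawn proportionally to its $s$-weight at $\rho_*z_0$. Below it we grow a Bienaym\'e--Galton--Watson tree. Each node receives an independent copy of $(\xi,\zeta)$ and a uniform piece of degree $\xi+1$ and size $\zeta$. The first distinguished set of this piece is glued to the parent by a uniform bijection, keeping the edges of the parent inside it.

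Conditionally on total size $m$, each graph is produced with probability proportional to its number of leaves, which lies between $2$ and $n$. By~\eqref{eq:Cm}, the total size is $m$ with probability at least $(nN)^{-O(1)}$. Call an event \emph{negligible} if its probability under the unconditioned sampler is smaller than every fixed power of $1/(nN)$. Negligible events therefore have probability $o(1)$ for $\mG_{k,n}$.

We write $\Delta=K\log^2n$. Apply Lemma~\ref{le:deviation} to the sizes of the pieces in depth-first order. Outside a negligible event,
\begin{equation}\label{eq:mass}
\text{the first $j$ pieces are assigned }(1+o(1))\mu j+O(\Delta)\text{ vertices, uniformly in } j\le n .
\end{equation}
In particular, $|\mT|=(1+o(1))n/\mu$ with high probability.

\subsection{Scaling limit of the tree of pieces}

Let $\mathfrak m_{\mT}$ be the law of the piece to which a uniform vertex is assigned.

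\begin{proposition}\label{pro:tree}
If $\lambda\to\lambda_0<\infty$, then $(\mT,\,\mu n^{-1}d_{\mT},\,\mathfrak m_{\mT})\stackrel{d}{\longrightarrow}\mathscr{R}_{\lambda_0}$. If $\lambda\to\infty$, then $(\mT,\,\mu(2\sqrt{nN})^{-1}d_{\mT},\,\mathfrak m_{\mT})\stackrel{d}{\longrightarrow}\mathscr{T}_e$.
\end{proposition}
\begin{proof}
By~\eqref{eq:trees}, conditionally on $(n_j)_{j\ge1}$ the tree $\mT$ is uniform among the plane trees with these degrees that are rooted at a leaf. Suppress its nodes of degree $2$, obtaining a reduced tree with $v$ edges. This tree is again uniform given its degrees. Independently of its shape, the lengths of its edges form a uniform composition of $|\mT|-1$ into $v$ positive parts.

Suppose that $\lambda\to\lambda_0$. By Proposition~\ref{pro:degrees}, the reduced tree has only degrees $1$ and $3$ with high probability, and its number of leaves tends to $B_{\lambda_0}$. The normalised edge lengths tend to the uniform law on the simplex. The nodes on each edge are consecutive in depth-first order, so~\eqref{eq:mass} shows that $\mathfrak m_{\mT}$ tends to the length measure.

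Suppose that $\lambda\to\infty$. By Proposition~\ref{pro:degrees}, we may condition on degrees with $v\sim\lambda$ and $\sum_{j\ge4}j^2n_j=o(v)$. The theorem of~\cite{BM} then applies to the reduced tree minus its root, with limit law $(\delta_0+\delta_2)/2$ and $\sigma=1$. So its height function divided by $2\sqrt v$ tends to the Brownian excursion.

A uniform composition corresponds to a uniform set of cut points. By exchangeability and Chernoff's bound for the hypergeometric distribution, any $j$ given edges have total length
\[
\big(j+O(v^{0.1}\sqrt j+v^{0.2})\big)\,|\mT|/v
\]
with probability $1-O(v^{-2})$. Apply this to the paths from the root and to the initial stretches of the depth-first order. It follows that the height function of $\mT$ tends to the Brownian excursion after division by $2\sqrt v\,|\mT|/v\sim2\sqrt{nN}/\mu$. By~\eqref{eq:mass}, the same holds when time is parametrised by $\mathfrak m_{\mT}$. This implies the stated convergence.
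\end{proof}

\subsection{Comparison of the metrics}

\begin{proposition}\label{pro:metric}
There is $\kappa=k^{O(1)}$, independent of $n$, such that the following holds with high probability. Uniformly for all pieces $x,x'$ and all vertices $v\in x$ and $v'\in x'$,
\[
d_{\mG}(v,v')=(1+O(1/k))\,\kappa\,d_{\mT}(x,x')+O(\Delta).
\]
\end{proposition}
\begin{proof}
We work with the unconditioned sampler. Give the neck of the root piece generation $0$. Call the necks whose generation is a multiple of $k^4$ \emph{checkpoints}. They cut the tree below the root into \emph{blocks}. A checkpoint of positive generation is a \emph{gate} if it is disjoint from the preceding checkpoint and induces a connected graph. The gates cut the tree into \emph{cells}.

Each cell, including its gates, induces a connected graph, because the whole graph and the gates are connected. Whether an exit of a block is a gate depends only on that block, and not on the edges inside its entrance. So the non-root cells, taken without the edges inside their entrance, are the independent nodes of a branching process. The \emph{volume} of a set of pieces is the sum of $\xi+\zeta$ over them.

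Since $\ex\xi=1$, an expected sum over the lines of descent of a given length equals an expectation along a \emph{spine}. This is a sequence of independent pieces, biased by $\xi$, each with a uniformly marked exit. In each of them, some vertex of the entrance is missing from the marked exit. The gluings are uniform, so two necks at distance $j$ on the spine intersect with probability at most $s(1-1/s)^j$. The edges inside a neck are uniform. Hence the expected number of exits of a block that are not gates is $o(1)$.

Let a block have volume $V$ and $E$ exits, of which $E'$ are not gates. Iterating~\eqref{eq:iterate} gives $\ex[e^{V/K}16^E]\le17$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\ex\big[e^{V/(10K)}2^{E'}\big]\le17^{1/10}+o(1)\le2 .
\]
Induction over the generations of blocks shows that the volume $V'$ of a cell satisfies $\ex[e^{V'/(10K)}]\le2$. The root piece also has an exponential moment by~\eqref{eq:g}. So, outside a negligible event, each of the first $n$ cells has $O(\Delta)$ vertices and pieces.

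The spine splits into independent cells, each biased by its number of exits and having one marked exit. The number of exits is at most the volume, so these cells also satisfy $\ex[e^{V'/K}]\le K$. For such a cell, let $D$ be the distance inside it from the entrance to the marked exit. Let $H$ be the number of pieces between these two gates. Let $Q=k$ if the cell has just one exit, and otherwise let $Q$ be $k$ plus its number of vertices. We claim that
\[
k^4\le\ex H\le2k^4,\qquad k^2/2\le\ex D\le K,\qquad\ex Q\le2k .
\]
The first holds because $H/k^4$ is geometric with success probability $1-o(1)$. For the second, with high probability the spine necks at generations $0,k^2,2k^2,\dots,k^4$ are pairwise disjoint, and a crossing path meets them all. For the third, a second exit requires a spine piece with $\xi\ne1$. This has probability $O(k^4\beta)$, so Cauchy--Schwarz applies. We set $\kappa=\ex D/\ex H$.

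Apply Lemma~\ref{le:deviation} on the spine, and sum over the at most $n^2$ pairs of generations up to $n$. Outside a negligible event, along every descending line of $j$ non-root cells in these generations, the sums of $D$, $H$ and $Q$ are each within $j+\Delta$ of their means.

The path of cells from $x$ to $x'$ consists of at most two such lines and at most three further cells. Summing over the cells on these lines, we have
\[
\Big|d_{\mG}(v,v')-\sum D\Big|\le\sum Q+O(\Delta),\qquad d_{\mT}(x,x')=\sum H+O(\Delta).
\]
For the upper bound on $d_{\mG}$, join shortest crossings inside the gates, which have diameter less than $k$. For the lower bound, any path from $v$ to $v'$ contains edge-disjoint crossings of the cells with one exit, and the other cells have $D\le Q$. Since $\ex Q/\ex D=O(1/k)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:scaling}]
Set $a_k=\kappa/\mu=k^{O(1)}$. If $C_0$ is large, then $\Delta$ is of smaller order than both $a_kn$ and $a_k\sqrt{nN}$. Consider the correspondence that relates each piece to all its vertices. By Propositions~\ref{pro:tree} and~\ref{pro:metric}, its distortion between $d_{\mG}$ and $\kappa d_{\mT}$ tends to zero in probability after rescaling. Pairing a uniform vertex with the piece to which it is assigned gives a coupling of $\mathfrak m$ and $\mathfrak m_{\mT}$ supported on this correspondence. So the Gromov--Hausdorff--Prokhorov distance between the two rescaled spaces tends to zero in probability. Proposition~\ref{pro:tree} now gives both limits.
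\end{proof}

\appendix

\section{Deviation inequality}

\begin{lemma}\label{le:deviation}
Let $X_1,X_2,\dots$ be independent copies of a random variable $X\ge0$ with $\ex[e^{X/K}]\le K$. Then, for a larger $K$ and all $j\ge1$ and $t\ge0$,
\[
\PP\big(|X_1+\dots+X_j-j\,\ex X|>j/k+t\big)\le2e^{-t/K}.
\]
\end{lemma}
\begin{proof}
Taylor's formula gives $\ex[e^{\pm\theta(X-\ex X)}]\le1+K\theta^2$ for $0\le\theta\le1/K$. Choose $\theta=k^{-O(1)}$ so small that this is at most $e^{\theta/k}$, and apply Markov's inequality.
\end{proof}

\end{document}
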